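# Online contention resolution: the optimal rate for all k-fold matroid unions, and exact constants for uniform matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinev and Weinberg give a $(1-3/\sqrt k)$-selectable online contention resolution scheme (OCRS) for the $k$-uniform matroid against a fixed-order adversary. We prove the same guarantee for the $k$-fold union of *every* matroid, against an adaptive online adversary. The best previous bound for this class was $1-O(\sqrt{\log k/k})$, and the new rate is optimal. For uniform matroids, we also determine the exact optimal selectability against almighty and online adversaries, for every $k$.

## 1. Introduction

### Model

Let $x$ lie in the polytope of a matroid on a finite set $E$. The active set $R(x)$ contains each $e$ independently with probability $x_e$. Elements are revealed one at a time, and a scheme irrevocably accepts active elements while keeping the accepted set independent. We delete elements with $x_e=0$. As in Dinev and Weinberg [DW], there are three classes of adversary.

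* A **fixed-order** adversary chooses the order in advance.
* An **online** adversary chooses each element after seeing which earlier elements were active and which were accepted.
* An **almighty** adversary knows $R(x)$ and all of the scheme's random bits in advance.

A scheme is *$c$-selectable* against a class if $\Pr[e\text{ accepted}]\ge cx_e$ for every $x$, every $e$, and every adversary in the class. The scheme knows $x$ and the matroid. The adversary is chosen after the scheme, as in [DW, §5].

The *$k$-fold union* $M^k$ of a matroid $M$ has as independent sets the unions of $k$ independent sets of $M$. The $k$-uniform matroid is the case where $M$ is uniform of rank one.

### Best previous results

This account is from memory, as I could not search the literature.

* **Uniform matroids, fixed order.** The main result of [DW] is a simple scheme with selectability $(1-\frac1{\sqrt k})(1-\frac2{\sqrt k-1})=1-\frac3{\sqrt k}$. Alaei [Ala] obtained $1-1/\sqrt{k+3}$. Jiang, Ma and Zhang [JMZ] found the optimal constant $\gamma_k^*$, so the guarantee in this setting cannot be improved.
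* **Uniform matroids, stationary schemes.** Aminian, Niazadeh and Nuti [ANN] study schemes whose output law does not depend on the order. They attain the constant $\eta_k$ defined below.
* **Uniform matroids, almighty adversary.** The optimum is $1-\Theta(\sqrt{\log k/k})$ [HKS, DW]. For $k=1$, Livanos [Liv] showed that the best greedy scheme achieves $1/\mathrm e$.
* **$k$-fold unions.** Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg and Zhang [AGP+] obtained an OCRS and a prophet inequality with guarantee $1-O(\sqrt{\log k/k})$.

### New results

Throughout, $Y_\lambda$ denotes a Poisson variable of mean $\lambda$.

**Theorem 1.** For every matroid $M$ and every $k$, the matroid $M^k$ has a $(1-3/\sqrt k)$-selectable OCRS against online adversaries.

This extends the main guarantee of [DW] to all $k$-fold unions and to a stronger adversary, with no loss in the constant. It also removes the logarithm from the bound of [AGP+]. By the standard reduction [FSZ], it gives a $(1-3/\sqrt k)$-competitive prophet inequality for every $k$-fold union.

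The order $1/\sqrt k$ is optimal already for uniform matroids [HKS]. By [DW], "online" cannot be replaced by "almighty".

**Theorem 2.** For every $k$, the optimal selectability for $k$-uniform matroids against almighty adversaries is exactly
$$\alpha_k=\max_{0\le\lambda\le k}\frac\lambda k\Pr[Y_\lambda\le k-1]=1-(1+o(1))\sqrt{\frac{\ln k}{k}}.$$
A greedy scheme attains it.

This replaces the second main result of [DW] by an exact formula. For example, $\alpha_1=1/\mathrm e$ and $\alpha_2\approx0.420$.

**Theorem 3.** For every $k$, the optimal selectability for $k$-uniform matroids against online adversaries is exactly
$$\eta_k=\frac{\Pr[Y_k\le k-1]}{\Pr[Y_k\le k]}=1-(1+o(1))\sqrt{\frac2{\pi k}}.$$

The new part of Theorem 3 is the impossibility result for *all* schemes. The matching construction is that of [ANN].

Dinev and Weinberg report that [JMZ] extends to an online adversary. Since $\eta_2=3/5<\gamma_2^*\approx0.615$, the constant $\gamma_k^*$ does not extend to the model above, in which one scheme must protect every element against every online adversary.

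**Borrowed ideas.** Decomposing a matroid along a chain of minors comes from [FSZ] and is used in [AGP+]. Sampling a fixed output law online (Lemma 4) comes from [ANN]. Lemma 6 combines the classical cosine test function for small-ball estimates with the "water levels" of principal partitions, as used for example in [HJP+]. The main new steps are Lemmas 6, 7 and 8, and the adversaries in Sections 4 and 5.

## 2. Preliminaries

For a matroid $M$ with rank function $r$, let
$$P_M=\{y\ge0:\ y(S)\le r(S)\text{ for all }S\},\qquad y(S)=\sum_{e\in S}y_e.$$
Write $\chi_I$ for the indicator vector of $I$, and $\chi_e$ for a unit vector. We use three known results.

**(U) Matroid union** (Edmonds; Nash-Williams). $M^k$ is a matroid, and $I$ is independent in it if and only if $\chi_I\in kP_M$.

**(L) Log-concavity** [ALOV, BH]. For every matroid on $n$ elements, the polynomial $\sum_{I\text{ independent}}z_0^{\,n-|I|}\prod_{e\in I}z_e$ is log-concave on the positive orthant. We use it with $z_0=1$.

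**(N) Newton's inequalities.** If $W$ is a finite sum of independent Bernoulli variables, then $j!\Pr[W=j]$ is log-concave in $j$ and is supported on an interval. Consequently, for $\lambda,t>0$, the set $\{j\ge0:\Pr[W=j]\ge t\Pr[Y_\lambda=j]\}$ is an interval.

We also need a gluing fact:
$$y|_T\in kP_{M|T}\ \text{ and }\ y|_{E\setminus T}\in kP_{M/T}\quad\Longrightarrow\quad y\in kP_M. \tag{1}$$
Indeed, $y(U)\le k[r(U\cap T)+r(U\cup T)-r(T)]\le kr(U)$ by submodularity.

Let $\mathcal F$ be a nonempty downward-closed family and let $p\in(0,1)^E$. Let $I\sim\mu$, where $\mu$ is the law of $R(p)$ conditioned on $R(p)\in\mathcal F$. Then
$$\mu\big(e\in I\mid I\setminus\{e\}\big)=p_e\,\mathbf 1\{I\cup\{e\}\in\mathcal F\}. \tag{2}$$
When $p\le x$, define the following scheme.

> **Sample$(\mathcal F,p)$.** When an active element $e$ arrives, let $B$ be the set of earlier elements and $A$ the set of accepted ones. Draw a fresh $I\sim\mu(\,\cdot\mid I\cap B=A)$. If $I\cup\{e\}\in\mathcal F$, accept $e$ with probability $p_e/x_e$. Otherwise reject it.

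**Lemma 4.** Against every online adversary, the output of Sample$(\mathcal F,p)$ has law $\mu$. In particular, it lies in $\mathcal F$ and contains $e$ with probability $p_e\,\mu(I\cup\{e\}\in\mathcal F)$.

*Proof.* Condition on the past and on the adversary's choice of $e$. The element $e$ is active with probability $x_e$. By (2), it is therefore accepted with probability
$$p_e\,\mu(I\cup\{e\}\in\mathcal F\mid I\cap B=A)=\mu(e\in I\mid I\cap B=A).$$
So the conditioning event keeps positive probability, and for each fixed set $J$ the process $\mu(I=J\mid I\cap B=A)$ is a martingale. It starts at $\mu(J)$ and ends at the indicator that the output is $J$. ∎

## 3. Proof of Theorem 1

By Lemma 4, we need a family $\mathcal F$ such that each element can be added to a sample from $\mu$ with probability $1-O(1/\sqrt k)$.

Lemma 5 shows that if one extra copy of $e$ is often blocked, then many copies are exponentially unlikely to fit. Lemma 6 gives a lower bound on the probability that they fit. Comparing the two bounds controls the construction of $\mathcal F$.

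In this section $X=\chi_{R(p)}$, and vectors are restricted to the ground set of the matroid under discussion.

### 3.1 Adding copies of an element

For a matroid $N$, an element $e$ and an integer $j\ge0$, put
$$Z_j(N,e)=\Pr[X+j\chi_e\in kP_N].$$

**Lemma 5.** If all $p_f\in(0,1)$, then $Z_j\le Z_0\,(Z_1/Z_0)^j$ for all $j\ge1$.

*Proof.* The sequence is nonincreasing and $Z_0>0$. So it suffices to prove $Z_{j-1}Z_{j+1}\le Z_j^2$ whenever $j\ge1$ and $Z_{j+1}>0$.

Add $j-1+m$ new elements parallel to $e$ in $N$, and take the $k$-fold union. By (U), a set consisting of old elements $I$ and $i$ new elements is independent exactly when $\chi_I+i\chi_e\in kP_N$. Contract $j-1$ of the new elements, which are independent because $Z_{j+1}>0$.

Apply (L) to the resulting matroid. Give each old element $f$ the value $p_f/(1-p_f)$, and each remaining new element the value $t/m$. After multiplying by $\prod_f(1-p_f)$, we find that
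$$G(t)=\sum_{i=0}^m\binom mi\Big(\frac tm\Big)^iZ_{j-1+i}$$
is log-concave for $t>0$. Hence $G(0)G''(0)\le G'(0)^2$, that is, $(1-\frac1m)Z_{j-1}Z_{j+1}\le Z_j^2$. Let $m\to\infty$. ∎

### 3.2 A lower bound on the probability of fitting

**Lemma 6.** Let $N$ be a matroid on $E$ and let $0<d<k$. Suppose $p\in[0,1]^E$ and $v\ge0$ satisfy $p+v\in(k-d)P_N$. Then
$$\Pr[X+v\in kP_N]\ge\exp\Big(-\frac{\pi^2\,p(E)}{8d^2}\Big).$$

*Proof.* Loops have $p_e=v_e=0$, so we delete them. Let $r$ be the rank function and put $\omega=\pi/(2d)$. Define
$$\phi(s)=\begin{cases}1&s\le k-d,\\ \cos\big(\omega(s-k+d)\big)&k-d\le s\le k,\\ 0&s\ge k.\end{cases}$$
Let $\theta=-\phi'/\phi$ on $(-\infty,k)$ and $\theta=\infty$ on $[k,\infty)$. The function $\theta$ is nondecreasing and vanishes up to $k-d$. Both $\theta$ and $\theta'$ have divergent integrals as $s\uparrow k$.

For $y\ge0$, define
$$\Delta_s(y)=\max_{S\subseteq E}\big(y(S)-s\,r(S)\big),\qquad H(y)=\exp\Big(-\int_{k-d}^k\theta'(s)\Delta_s(y)\,ds\Big).$$
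Then $0\le H\le1$, and $H=1$ on $(k-d)P_N$. If $y\notin kP_N$, then $\Delta_s(y)\ge\Delta_k(y)>0$ for $s\le k$, so $H(y)=0$. It therefore suffices to bound $\mathbb EH(X+v)$ from below.

*Step 1: $H$ along one coordinate.* Fix $y\ge0$ and $e$. For $s\ge0$, let
$$h(s)=\Delta_s(y)-\max_{T\ni e}\big(y(T)-s\,r(T)\big)\ge0.$$
For $t\ge0$ we have
$$\Delta_s(y+t\chi_e)=\Delta_s(y)+(t-h(s))^+.$$
The function $h$ is continuous and piecewise linear, with $h(0)=0$ and $h(s)\ge s-y(E)$.

Take $s>0$ at which both maxima are differentiable, with maximizers $S$ and $T\ni e$. The function $g(U)=y(U)-sr(U)$ is supermodular, so
$$g(S\cup T)\ge g(T)+g(S)-g(S\cap T)\ge g(T).$$
We may therefore assume $T\supseteq S$. Then $h'(s)=r(T)-r(S)$ is a nonnegative integer. If it is zero, then $g(T)\ge g(S)$, so $h(s)=0$.

Thus $h$ vanishes on some interval $[0,s_0]$ and has slope at least $1$ afterwards. Let $\ell:[0,\infty)\to[s_0,\infty)$ be the inverse of its increasing part. Then $\ell$ is increasing and **1-Lipschitz**, and
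$$(t-h(s))^+=\int_0^t\mathbf 1\{s\le\ell(u)\}\,du.$$
Tonelli's theorem gives
$$H(y+t\chi_e)=H(y)\exp\Big(-\int_0^t\theta(\ell(u))\,du\Big). \tag{3}$$

*Step 2: rounding one coordinate.* We claim that for $q\in[0,1]$,
$$H(y+q\chi_e)\le\Big(1+\frac{q\omega^2}2\Big)\big[(1-q)H(y)+qH(y+\chi_e)\big]. \tag{4}$$
We may assume that $q>0$ and $H(y+q\chi_e)>0$. Put $z=\ell(q)-q$ and $f(t)=\phi(z+t)$.

The Lipschitz property gives $\ell(u)\ge z+u$ for $u\le q$, and $\ell(u)\le z+u$ for $u\ge q$. The integral in (3) is finite at $t=q$, which forces $z+q<k$. Hence $f(q)>0$. Since $\theta$ is nondecreasing, (3) gives
$$\frac{H(y)}{H(y+q\chi_e)}\ge\frac{f(0)}{f(q)},\qquad \frac{H(y+\chi_e)}{H(y+q\chi_e)}\ge\frac{f(1)}{f(q)}. \tag{5}$$

On $[0,1]$ we have $f''\ge-\omega^2f(0)$ away from the breakpoints, and $f'$ can only jump upward. So $f(t)+\omega^2f(0)t^2/2$ is convex there. Writing $m=(1-q)f(0)+qf(1)$, we get
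$$f(q)\le m+\frac{\omega^2}2q(1-q)f(0)\le\Big(1+\frac{q\omega^2}2\Big)m.$$
Together with (5), this proves (4).

*Step 3: rounding all coordinates.* Start from $p+v$ and replace each $p_e$ by $X_e$ in turn. By independence and (4),
$$\mathbb EH(X+v)\ge H(p+v)\prod_e\Big(1+\frac{p_e\omega^2}2\Big)^{-1}\ge\exp\Big(-\frac{\omega^2p(E)}2\Big).\qquad∎$$

### 3.3 Finding one layer

Theorem 1 is trivial for $k\le9$, so assume $k\ge10$. Set
$$d=\tfrac32\sqrt k,\qquad \varepsilon=\frac3{4\sqrt k},\qquad a=k-d-1>0,\qquad b=\frac a{k(1+\varepsilon)},\qquad p=bx.$$
Then $p\in(0,1)^E$. Since $x\in kP_M$ and $\pi^2/18<9/16$, we have
$$(1+\varepsilon)p(S)\le a\,r(S)\ \text{ for all }S,\qquad\text{and}\qquad\frac{\pi^2}{8d^2}\le\varepsilon^2. \tag{6}$$

**Lemma 7.** Let $M$ be a matroid on $E\ne\emptyset$, and let $p\in(0,1)^E$ satisfy (6). There is a set $S\subsetneq E$ such that
$$Z_1(M/S,e)\ge\exp(-\varepsilon)\,Z_0(M/S,e)\qquad\text{for all }e\in E\setminus S. \tag{7}$$

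*Proof.* Call $S$ *admissible* if $p|_{E\setminus S}\in(k-d)P_{M/S}$. The empty set is admissible by (6). Define
$$Q(S)=\Pr\big[X|_{E\setminus S}\in kP_{M/S}\big]>0,\qquad J(S)=-\ln Q(S)+\varepsilon\big[(1+\varepsilon)p(S)-a\,r(S)\big].$$
Since $Q(E)=1$, (6) gives $J(E)\le0\le J(\emptyset)$.

We show that any admissible $S\ne E$ violating (7) has an admissible strict superset with strictly larger $J$. This proves the lemma: iterate from $\emptyset$, and note that the iteration must stop and cannot reach $E$.

Let $e$ violate (7), and put $N=M/S$. Among the sets $T\subseteq E\setminus S$ containing $e$, choose one that minimizes
$$\sigma(T)=(k-d)\,r_N(T)-p(T).$$
For $U$ disjoint from $S\cup T$, the inequality $\sigma(T\cup U)\ge\sigma(T)$ says that $p(U)\le(k-d)r_{N/T}(U)$. So $S\cup T$ is admissible.

Admissibility of $S$ gives $\sigma(T)\ge0$. As $p(T)>0$, it follows that $r_N(T)\ge1$. Put $j=\lfloor\sigma(T)\rfloor\ge0$. Then
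$$j>\sigma(T)-1\ge a\,r_N(T)-p(T). \tag{8}$$

By admissibility and the choice of $T$, we have $p+j\chi_e\in(k-d)P_N$. Apply Lemma 6 to $N|T$ with $v=j\chi_e$. The coordinates of $X$ inside and outside $T$ are independent, so (1) gives
$$Z_j(N,e)\ge\exp(-\varepsilon^2p(T))\,Q(S\cup T).$$
On the other hand, $e$ violates (7), so Lemma 5 gives
$$Z_j(N,e)\le\exp(-\varepsilon j)\,Q(S).$$
This also holds for $j=0$, with equality. Combining the two bounds,
$$\ln Q(S)-\ln Q(S\cup T)\ge\varepsilon j-\varepsilon^2p(T).$$
By (8), it follows that
$$J(S\cup T)-J(S)\ge\varepsilon\big[j+p(T)-a\,r_N(T)\big]>0.\qquad∎$$

### 3.4 The scheme

Put $E_0=E$. While $E_i\neq\emptyset$, apply Lemma 7 to $M|E_i$ and call the resulting set $E_{i+1}$. This gives a chain $E_0\supsetneq\dots\supsetneq E_m=\emptyset$. Define
$$L_i=E_i\setminus E_{i+1},\qquad N_i=(M|E_i)/E_{i+1},$$
$$\mathcal F=\{I:\ I\cap L_i\text{ is independent in }N_i^k\text{ for all }i\}.$$
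By (1) and (U), every member of $\mathcal F$ is independent in $M^k$. The scheme is Sample$(\mathcal F,p)$.

Under $\mu$, the sets $I\cap L_i$ are mutually independent random sets. Also $\chi_{I\cup\{e\}}\le\chi_I+\chi_e$. So for $e\in L_i$,
$$\mu(I\cup\{e\}\in\mathcal F)\ge\frac{Z_1(N_i,e)}{Z_0(N_i,e)}\ge\exp(-\varepsilon).$$
Write $u=1/\sqrt k$. By Lemma 4, the selectability is at least
$$b\exp(-\varepsilon)\ge\frac ak(1-2\varepsilon)=\Big(1-\tfrac32u-u^2\Big)\Big(1-\tfrac32u\Big)=1-3u+\tfrac54u^2+\tfrac32u^3.$$
This exceeds $1-3/\sqrt k$ and proves Theorem 1. ∎

The construction uses exact probabilities and exact samples. No running-time bound is claimed.

## 4. Proof of Theorem 2

### 4.1 A greedy scheme attaining $\alpha_k$

Let $\lambda\in(0,k]$ attain the maximum defining $\alpha_k$, and put $\beta=\Pr[Y_\lambda\le k-1]$. Then $\alpha_k=\lambda\beta/k\le\beta$. For $p\in[0,1]^E$, write
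$$W=|R(p)|,\qquad g_e(p)=p_e\Pr\big[|R(p)\setminus\{e\}|\le k-1\big].$$
Note that $\sum_eg_e(p)=\mathbb E[W\mathbf 1\{W\le k\}]$. We first show that
$$\Pr[W\le k-1]=\beta\quad\Longrightarrow\quad\sum_eg_e(p)\ge k\alpha_k. \tag{9}$$

Let $\delta_j=\Pr[W=j]-\Pr[Y_\lambda=j]$. Under the hypothesis, the $\delta_j$ sum to zero over $j\le k-1$, and also over $j\ge k$. By (N), the set $\{j:\delta_j\ge0\}$ is an interval. It meets both ranges, so it contains $k-1$ and $k$. If $j_0$ is its left endpoint, then
$$\sum_{j\le k}j\delta_j=\sum_{j\le k-1}(j-j_0)\delta_j+k\delta_k\ge0.$$
Since $\mathbb E[Y_\lambda\mathbf 1\{Y_\lambda\le k\}]=\lambda\beta=k\alpha_k$, this proves (9).

Now maximize $p(E)$ over the compact set
$$D=\{p\in[0,1]^E:\ \Pr[W\le k-1]\ge\beta,\ \ g_e(p)\le\alpha_kx_e\text{ for all }e\},$$
which contains $0$. On $D$ we have $\beta p_e\le g_e(p)\le\beta x_e$, so $p\le x$.

Suppose the maximizer has $g_e(p)<\alpha_kx_e$ for some $e$. Then $p_e<1$ and $\sum_fg_f(p)<k\alpha_k$. By (9), $\Pr[W\le k-1]>\beta$. Increasing $p_e$ cannot increase $g_f$ for $f\ne e$, so a small increase stays in $D$. This contradicts maximality. Hence $g_e(p)=\alpha_kx_e$ for all $e$.

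The scheme marks each $e$ independently with probability $p_e/x_e$, and accepts marked active elements while there is room. In every order, $e$ is accepted if it is marked and active and at most $k-1$ other elements are. This event has probability $g_e(p)=\alpha_kx_e$.

### 4.2 An extremal property of birth processes

**Lemma 8.** Let $k\ge\lambda_1\ge\dots\ge\lambda_k\ge\lambda_{k+1}=0$. Let $K(t)$ be the pure birth process that starts at $0$ and moves from $j-1$ to $j$ at rate $\lambda_j$. Then
$$\Phi:=\mathbb E[\lambda_{K(1)+1}]\le k\alpha_k.$$

*Proof.* The quantity $\Phi$ is continuous in the rates, so we may take a maximizer. Let $\lambda_1,\dots,\lambda_m$ be its positive rates. If they all equal some $\lambda$, then $\Phi=\lambda\Pr[Y_\lambda\le m-1]\le k\alpha_k$.

Otherwise there is an index $i$ with
$$s:=\lambda_i>\lambda_{i+1}=\dots=\lambda_m=:s'.$$
We derive a contradiction.

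Let $\xi_\lambda(t)=\lambda\exp(-\lambda t)$ for $t\ge0$. The time of the $j$th birth has density $f_j=\xi_{\lambda_1}*\dots*\xi_{\lambda_j}$, and $\Phi=\sum_{j\le m}f_j(1)$. The identity $\lambda^2\partial_\lambda\xi_\lambda=(\xi_\lambda*\xi_\lambda)'$ gives
$$\lambda_l^2\,\frac{\partial\Phi}{\partial\lambda_l}=\Big(\xi_{\lambda_l}*\sum_{j=l}^mf_j\Big)'(1). \tag{10}$$

We have $\sum_{j=i+1}^mf_j=f_i*g$, where $g(t)=s'\Pr[Y_{s't}\le m-i-1]$ for $t\ge0$. The function $g$ is a multiple of the survival function of a gamma distribution with shape at least one, so it is log-concave. Put
$$h_1=\xi_s*f_i,\qquad h_2=h_1*g,\qquad h_3=\xi_{s'}*f_i*g.$$
Slightly lowering $\lambda_i$ is feasible, and so is slightly raising $\lambda_{i+1}$. By optimality and (10),
$$h_1'(1)+h_2'(1)\ge0\ge h_3'(1). \tag{11}$$

Write $\Lambda(h)=h'(1)/h(1)$. Suppose $h$ is smooth on $[0,\infty)$, positive and log-concave on $(0,\infty)$, and $h(0)=0$. Then $h'/h$ is nonincreasing and nonconstant on $(0,1]$. So for any positive continuous $w$,
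$$(h*w)'(1)=\int_0^1h'(t)w(1-t)\,dt>\Lambda(h)\,(h*w)(1).$$
That is, $\Lambda(h*w)>\Lambda(h)$.

Convolution preserves log-concavity, so this applies to $h=h_1$ and to $h=h_2$. Moreover $\xi_{s'}=\frac{s'}s\xi_s+(1-\frac{s'}s)\,\xi_s*\xi_{s'}$, which gives
$$h_3=\tfrac{s'}s\,h_2+\big(1-\tfrac{s'}s\big)\,h_2*\xi_{s'}.$$
Therefore $\Lambda(h_1)<\Lambda(h_2)<\Lambda(h_3)\le0$, where the last step uses (11). Then $h_1'(1)+h_2'(1)<0$, contradicting (11). ∎

### 4.3 No scheme beats $\alpha_k$

Take $n>k$ elements with $x_e=1-\exp(-k/n)\le k/n$. Give them independent exponential clocks of rate $k/n$, and let the active set $R$ consist of those that ring by time $1$.

Consider any $c$-selectable scheme. Let $\mathcal G_e$ be the event that, with active set $R\cup\{e\}$, the scheme accepts $e$ in *every* order. This event depends only on the random bits and on $R\setminus\{e\}$. An almighty adversary can choose an order that rejects $e$ whenever one exists. Hence $\Pr[\mathcal G_e]\ge c$, and
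$$\Pr[\mathcal G_e,\ e\notin R]\ge c\exp(-k/n). \tag{12}$$

Fix the random bits. For a sequence $I=(e_1,\dots,e_j)$ of distinct elements, let $C(I)$ be the set of $f\notin I$ with the following property: for every $0\le i\le j$, the scheme accepts $f$ when its input begins with the active elements $e_1,\dots,e_i,f$. Extending $I$ can only shrink $C(I)$.

Build a sequence $I_t$ in continuous time, starting from the empty sequence. Whenever the clock of an element of the current set $C(I_t)$ rings, append that element.

The sets $C(I_t)$ are nested, so none of their current members has rung yet. Thus $I_t$ is a Markov chain with jump rate $\frac kn|C(I_t)|$. This rate is at most $k$ and never increases. On input $I_t$ the scheme accepts all of $I_t$, so the rate is zero after at most $k$ jumps.

Conditional on the sequence of states visited, the holding times are independent exponentials with these rates. Lemma 8 therefore gives
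$$\frac kn\,\mathbb E|C(I_1)|\le k\alpha_k.$$

If $\mathcal G_e$ holds and $e\notin R$, then $e\in C(I_1)$. Indeed, each prefix of $I_1$ followed by $e$ begins a valid input with active set $R\cup\{e\}$. Averaging over the bits and summing (12) over $e$, we obtain
$$nc\exp(-k/n)\le\mathbb E|C(I_1)|\le n\alpha_k.$$
Letting $n\to\infty$ gives $c\le\alpha_k$.

### 4.4 Asymptotics

For fixed $s>0$, put $\lambda(s)=k-s\sqrt{k\ln k}$. The standard Poisson moderate-deviation estimate is $\Pr[Y_{\lambda(s)}\ge k]=k^{-s^2/2+o(1)}$.

For $s>1$, the choice $\lambda=\lambda(s)$ gives $1-\alpha_k\le(s+o(1))\sqrt{\ln k/k}$.

For $s<1$, every $\lambda\le\lambda(s)$ loses at least $s\sqrt{\ln k/k}$ in the factor $\lambda/k$. Every $\lambda\ge\lambda(s)$ loses at least $k^{-s^2/2+o(1)}$ in the other factor, which is a larger loss for large $k$. Letting $s\to1$ completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

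### 5.1 No scheme beats $\eta_k$

Take $n>k$ elements with $x_e=q=k/n$, and any $c$-selectable scheme. As in [DW], relabel the elements by a secret uniformly random permutation before passing them to the scheme. This preserves $c$-selectability, because $x$ and the class of online adversaries are invariant under relabelling.

Whichever element the adversary chooses, its label is uniform among the unused labels, and it is independently active with probability $q$. Let $\mathcal H_t$ record the activity bits and decisions of the first $t$ steps. The law of the process $(\mathcal H_t)$ is therefore the same for every online adversary.

Define $a_t\in[0,1]$ by
$$qa_t=\Pr[\text{the element at step }t+1\text{ is accepted}\mid\mathcal H_t].$$
Given a stopping time $\tau\le n-1$, the adversary can hold back a target element and present it at step $\tau+1$. The target is then accepted with probability $q\,\mathbb Ea_\tau$. Hence $c\le\mathbb Ea_\tau$.

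Let $F(m,j)=\Pr[\mathrm{Bin}(m,q)\le j]$. For $m\ge1$ and $j\ge0$, put
$$u(m,j)=\frac{F(m-1,j-1)}{F(m,j)}=\frac{\mathbb E[\mathrm{Bin}(m,q)\mid\mathrm{Bin}(m,q)\le j]}{mq}.$$
The second expression shows that $u$ is nondecreasing in $j$. For $m\ge2$ and $j\ge1$, the recursion $F(m,j)=(1-q)F(m-1,j)+qF(m-1,j-1)$ gives
$$\big(1-qu(m,j)\big)\,u(m-1,j)+qu(m,j)\,u(m-1,j-1)=u(m,j). \tag{13}$$

Let $A_t$ be the accepted set after $t$ steps, and put $U_t=u(n-t,k-|A_t|)$. Let $\tau$ be the first $t$ with $a_t\le U_t$. Since $u(1,j)=\mathbf 1\{j\ge1\}$, we have $\tau\le n-1$.

For $t<\tau$, write $m=n-t\ge2$ and $j=k-|A_t|$. Then $a_t>u(m,j)$, which forces $j\ge1$. By monotonicity and (13),
$$\mathbb E[U_{t+1}\mid\mathcal H_t]=(1-qa_t)\,u(m-1,j)+qa_t\,u(m-1,j-1)\le U_t.$$
Optional stopping gives
$$c\le\mathbb Ea_\tau\le\mathbb EU_\tau\le u(n,k).$$
The right side tends to $\eta_k$ as $n\to\infty$.

### 5.2 The matching scheme

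This is the maximum-entropy construction of [ANN], proved here for completeness.

The point $\eta_kx$ lies in the interior of the matroid polytope. So the function $\ln\sum_{|I|\le k}\exp(w(I))-\eta_k\,w\cdot x$ attains its minimum over $w\in\mathbb R^E$. At the minimizer, define $p$ by $p_e/(1-p_e)=\exp(w_e)$, and let $\mathcal F=\{I:|I|\le k\}$. The first-order conditions say that $\mu(e\in I)=\eta_kx_e$. By Lemma 4, it remains to check that $p\le x$.

We have
$$\mathbb E_\mu|I|\le\eta_kk=\mathbb E[Y_k\mid Y_k\le k].$$
Suppose that $\mu(|I|=k)>\Pr[Y_k=k\mid Y_k\le k]=1-\eta_k$. By (N), the difference $\mu(|I|=j)-\Pr[Y_k=j\mid Y_k\le k]$ is then negative on an initial segment of $\{0,\dots,k\}$, nonnegative afterwards, and positive at $k$. This makes $\mathbb E_\mu|I|$ strictly larger than $\mathbb E[Y_k\mid Y_k\le k]$, a contradiction.

So $\mu(|I|\le k-1)\ge\eta_k$. Now (2) gives $\eta_kx_e=\mu(e\in I)\ge\eta_kp_e$, and hence $p\le x$.

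The asymptotic formula follows from $\Pr[Y_k=k]\sim(2\pi k)^{-1/2}$ and $\Pr[Y_k\le k]\to\frac12$. ∎
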